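\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Diagonal sections of the hypercube in consecutive dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Denote by $I_d(t)$ the volume of the section of $[0,1]^d$ by a hyperplane orthogonal to a diagonal, at distance $t$ from the center. Pournin has computed the limit of $d^2\bigl(I_{d+1}(t)-I_d(t)\bigr)$ from a second order asymptotic expansion of $I_d(t)$. A short proof of this theorem is given, in which that expansion is replaced by one application of the mean value theorem. The same argument lowers the known dimension thresholds for the monotonicity and the local extremality of diagonal sections.
\end{abstract}
\maketitle

\section{Introduction}\label{sec.0}

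Let $H$ be a hyperplane of $\mathbb{R}^d$ at distance $t$ from the center of the hypercube $[0,1]^d$ and let $V$ be the $(d-1)$-dimensional volume of $H\cap[0,1]^d$. When $t$ is equal to $0$, this volume lies between $1$ and $\sqrt{2}$ by results of Douglas Hensley \cite{Hensley} and Keith Ball \cite{Ball}. For arbitrary $t$, write $I_d(t)$ for the value of $V$ when $H$ is orthogonal to a diagonal of the hypercube. Georg P\'olya \cite{Polya} proved that
\begin{equation}\label{eq.polya}
\lim_{d\to+\infty}I_d(t)=\sqrt{\frac{6}{\pi}}\,e^{-6t^2}.
\end{equation}

Ferenc Bartha, Ferenc Fodor, and Bernardo Gonz\'alez Merino \cite{BFG} showed that $I_d(0)$ increases strictly with $d$ from dimension $3$ on. Lionel Pournin then found how $I_d(t)$ eventually varies with $d$ when the section is not central.

\begin{thm}[{\cite[Theorem 1.1]{Deep}}]\label{thm.1}
For every non-negative number $t$,
$$
\lim_{d\to+\infty}d^2\bigl(I_{d+1}(t)-I_d(t)\bigr)=\frac{3}{20}\sqrt{\frac{6}{\pi}}\,E(t)
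$$
where
$$
E(t)=\bigl(1-24t^2+48t^4\bigr)e^{-6t^2}.
$$
\end{thm}

The function $E$ is negative between its two positive roots
$$
\gamma^\pm=\frac{1}{2}\sqrt{1\pm\sqrt{\frac{2}{3}}}
$$
and positive on $[0,\gamma^-[$ and $]\gamma^+,+\infty[$. Hence $I_d(t)$ is eventually decreasing in the first case and eventually increasing in the second.

The proof in \cite{Deep} expands $I_d(t)$ up to the order $1/d^2$ and subtracts two such expansions. Following \cite{BFG}, it inverts the change of variables $(\sin u)/u=e^{-x^2/6}$ and controls the inverse through computer-assisted bounds on its derivatives up to the seventh. The expansion can also be obtained, without explicit constants, from Edgeworth's series for densities \cite[Chapter VII]{Petrov}. When $t$ is equal to $0$, Jan-Christoph Schlage-Puchta \cite{SP} derives it to every order from the Taylor series of $\log\bigl((\sin u)/u\bigr)$. Along any of these routes, one needs a remainder that is $o(1/d^2)$, and therefore a term of order $1/d^2$ that plays no role in the limit.

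Here, the subtraction is performed first. The integrand in the Fourier formula for $I_d(t)$ is a smooth function of $1/d$ on the range that matters. The difference of two consecutive integrands, multiplied by $d(d+1)$, is therefore a value of the derivative of that function, and Theorem \ref{thm.1} follows by dominated convergence. No expansion of $I_d(t)$, inverse function, or numerical estimate is involved. The Fourier formula and the way its tail is cut off are standard and appear in \cite{BFG,Deep}, and the logarithm of $(\sin u)/u$ is the starting point of \cite{SP} as well.

The argument is easily made effective, and it then gives the following.

\begin{thm}\label{thm.2}
If $d$ is at least $16$ and $t$ is non-negative, then
\begin{equation}\label{eq.rate}
\Biggl|d(d+1)\bigl(I_{d+1}(t)-I_d(t)\bigr)-\frac{3}{20}\sqrt{\frac{6}{\pi}}\,E(t)\Biggr|<\frac{3}{20}\sqrt{\frac{6}{\pi}}\,\frac{12}{d}
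\end{equation}
and
\begin{equation}\label{eq.gauss}
\Biggl|I_d(t)-\sqrt{\frac{6}{\pi}}\biggl(e^{-6t^2}-\frac{3E(t)}{20d}\biggr)\Biggr|<\frac{4}{3d^2}.
\end{equation}
\end{thm}

In particular, $I_{d+1}(t)-I_d(t)$ has the sign of $E(t)$ as soon as
$$
d\geq\max\biggl\{16,\frac{12}{|E(t)|}\biggr\}.
$$
The threshold of \cite[Theorem 4.1]{Deep} has $136$ and $12+10t+7t^2+10t^3$ in place of $16$ and $12$. Likewise, (\ref{eq.gauss}) improves on \cite[Theorem 1.5]{Deep}, where the error is bounded by $1/d^{3/2}$ from dimension $136$ on.

Now keep $t$ fixed and let $V$ vary with $H$. The local extremality of diagonal sections is studied in \cite{Local,Deep} and, in the central case, by Gergely Ambrus and Barnab\'as G\'argy\'an \cite{AG1,AG2}. The estimate behind Theorem \ref{thm.2} applies to this question too.

\begin{thm}\label{thm.3}
Assume that $16\leq n\leq d$ and that $n|E(t)|\geq12$. At a hyperplane orthogonal to a diagonal of an $n$-dimensional face of $[0,1]^d$, the volume $V$ has
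\begin{enumerate}
\item[(i)] a strict local maximum if $n=d$ and $E(t)>0$,
\item[(ii)] a strict local minimum if $n=d$ and $E(t)<0$, and
\item[(iii)] no local extremum, not even a weak one, if $n<d$.
\end{enumerate}
\end{thm}

This is \cite[Theorem 6.6]{Deep} with $16$ and $12$ in place of $124$ and $74+84t$. It implies Theorems 1.6 and 1.7 of \cite{Deep} with the constant $7$ instead of $76$ (see Corollary~\ref{cor.K}). The second order expansion \cite[Theorem 2.1]{Deep} is bypassed rather than reproved, and the results that \cite{Deep} obtains in low dimensions by symbolic computation are not revisited.

Section \ref{sec.1} contains the whole proof of Theorem \ref{thm.1}, and the remaining sections only serve the two refinements. An explicit estimate is established in Section \ref{sec.2}. Theorem \ref{thm.2} is derived from it in Section \ref{sec.3} and Theorem \ref{thm.3} in Section \ref{sec.4}.

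\section{The limit of the consecutive differences}\label{sec.1}

Denote by $\sigma$ the entire function
$$
\sigma(z)=\frac{\sin\sqrt{z}}{\sqrt{z}}=1-\frac{z}{6}+\frac{z^2}{120}-\cdots
$$
and write $H$ as the set of the points $x$ such that $a\cdot(x-o)=t$, where $a$ is a unit vector and $o$ is the center of $[0,1]^d$. Then $V$ is the density at $t$ of $a\cdot(X-o)$, where $X$ is uniformly distributed in the hypercube. When $a$ has at least two non-zero coordinates, Fourier inversion gives the classical formula \cite{Polya,Ball}
\begin{equation}\label{eq.V}
V=\frac{2}{\pi}\int_0^{+\infty}\prod_{i=1}^d\sigma\bigl(a_i^2y^2\bigr)\cos(2ty)\,dy.
\end{equation}

The only integral that has to be evaluated is Gaussian. Differentiating
$$
\int_0^{+\infty}e^{-y^2/6}\cos(2ty)\,dy=\sqrt{\frac{3\pi}{2}}\,e^{-6t^2}
$$
four times with respect to $t$ yields
\begin{equation}\label{eq.w}
\int_0^{+\infty}w(y)\cos(2ty)\,dy=ME(t)
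\end{equation}
where $w(y)=y^4e^{-y^2/6}$ and $M=27\sqrt{3\pi/2}$.

Finally, since $0<\sigma(z)<1$ when $0<z\leq4$, the function
$$
\lambda(z)=-\frac{\log\sigma(z)}{z}=\frac{1}{6}+\frac{z}{180}+\cdots
$$
is analytic and positive on the whole interval $[0,4]$.

\begin{proof}[Proof of Theorem \ref{thm.1}]
Assume that $d$ is at least $2$. According to (\ref{eq.V}),
\begin{equation}\label{eq.diff}
d(d+1)\bigl(I_{d+1}(t)-I_d(t)\bigr)=\frac{2}{\pi}\int_0^{+\infty}K_d(y)\cos(2ty)\,dy
\end{equation}
where
$$
K_d(y)=d(d+1)\Biggl(\sigma\biggl(\frac{y^2}{d+1}\biggr)^{\!d+1}-\sigma\biggl(\frac{y^2}{d}\biggr)^{\!d}\Biggr).
$$

If $0\leq y\leq2\sqrt{d}$, the two powers in this expression are the values of the single function $z\mapsto e^{-y^2\lambda(z)}$ at $y^2/(d+1)$ and at $y^2/d$. These two points are $y^2/\bigl(d(d+1)\bigr)$ apart. Hence, by the mean value theorem,
\begin{equation}\label{eq.mvt}
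K_d(y)=y^4\lambda'(z)e^{-y^2\lambda(z)}\quad\mbox{for some }z\in\bigl[0,y^2/d\bigr].
\end{equation}
It follows that $K_d(y)$ goes to $w(y)/180$ for every fixed $y$ as $d$ goes to infinity. It also follows that $|K_d(y)|\leq Cy^4e^{-cy^2}$ on $[0,2\sqrt{d}]$, where $C$ is the maximum of $|\lambda'|$ and $c>0$ the minimum of $\lambda$ over $[0,4]$.

The rest of the integral is negligible. Indeed, if $n$ is $d$ or $d+1$, then bounding the sine by $1$ and $(1+1/d)^{d+1}$ by $4$ gives
$$
\int_{2\sqrt{d}}^{+\infty}\biggl|\sigma\biggl(\frac{y^2}{n}\biggr)\biggr|^ndy\leq\frac{2\sqrt{d}}{n-1}\biggl(\frac{n}{4d}\biggr)^{\!n/2}\leq\frac{2\sqrt{d}}{(d-1)2^d}
$$
and as a consequence,
\begin{equation}\label{eq.tail}
\int_{2\sqrt{d}}^{+\infty}|K_d(y)|\,dy\leq\frac{4d^{3/2}(d+1)}{(d-1)2^d},
\end{equation}
which goes to $0$. By dominated convergence and (\ref{eq.w}), the limit of (\ref{eq.diff}) is therefore
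$$
\frac{2}{\pi}\,\frac{M}{180}\,E(t)=\frac{3}{20}\sqrt{\frac{6}{\pi}}\,E(t).
$$
Since $d^2$ and $d(d+1)$ are equivalent, the theorem is proven.
\end{proof}

\section{An explicit estimate for a family of integrals}\label{sec.2}

In this section, the dominated convergence is replaced with an explicit bound, which holds for any integrand of the same shape as (\ref{eq.mvt}). Denote $\mu(z)=-\log\sigma(z)$. By Euler's product for the sine, when $|z|<\pi^2$,
$$
\mu(z)=-\sum_{j\geq1}\log\biggl(1-\frac{z}{j^2\pi^2}\biggr)=\sum_{k\geq1}c_kz^k
$$
where every $c_k$ is positive, $c_1=1/6$, and $c_2=1/180$.

\begin{prop}\label{prop.1}
If $0\leq z\leq4$, then the three numbers
$$
\kappa_1(z)=180\lambda'(z),\qquad\kappa_2(z)=90\mu''(z),\qquad\kappa_3(z)=90\,\frac{\mu'(z)-1/6}{z}
$$
belong to $[1,1+z/2]$. Moreover, $\lambda(z)-1/6$ belongs to $[0,z/90]$.
\end{prop}
\begin{proof}
For $k\geq2$, the coefficient of $z^{k-2}$ in $\kappa_1$, $\kappa_2$, and $\kappa_3$ is the product of $90c_k$ with $2(k-1)$, $k(k-1)$, and $k$, respectively. Hence, the three functions are at least $1$, and $\kappa_2$ is the largest of them. As the sum of the numbers $(j\pi)^{-4}$ is $1/90$,
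$$
\kappa_2(z)=\sum_{j\geq1}\frac{90}{(j^2\pi^2-z)^2}\leq\biggl(1-\frac{z}{\pi^2}\biggr)^{\!-2}.
$$
The right-hand side is convex, equal to $1$ at $0$, and less than $3$ at $4$. It is therefore at most $1+z/2$. Integrating the bounds on $\kappa_1$ then shows that $\lambda(z)-1/6$ lies between $0$ and $(z+z^2/4)/180$, which is at most $z/90$.
\end{proof}

\begin{lem}\label{lem.1}
Let $n$ be an integer at least $16$ and $\Phi$ a continuous function on $[0,+\infty[$ with the two following properties.
\begin{enumerate}
\item[(a)] For each $y$ in $[0,2\sqrt{n}]$, there are numbers $z$ in $[0,y^2/n]$ and $\kappa$ in $[1,1+z/2]$ such that $\Phi(y)=y^4\kappa e^{-y^2\lambda(z)}$.
\item[(b)] The integral of $|\Phi|$ over $[2\sqrt{n},+\infty[$ is at most $720n^{5/2}/\bigl((n-3)2^n\bigr)$.
\end{enumerate}
Then for every non-negative number $t$,
$$
\biggl|\frac{1}{M}\int_0^{+\infty}\Phi(y)\cos(2ty)\,dy-E(t)\biggr|<\frac{12}{n}.
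$$
\end{lem}
\begin{proof}
If $0<y\leq2\sqrt{n}$, then by (a) and Proposition \ref{prop.1},
$$
1-\frac{y^4}{90n}\leq\frac{\Phi(y)}{w(y)}=\kappa e^{-y^2(\lambda(z)-1/6)}\leq1+\frac{y^2}{2n}
$$
and therefore
$$
|\Phi(y)-w(y)|\leq\frac{w(y)}{n}\biggl(\frac{y^2}{2}+\frac{y^4}{90}\biggr).
$$
If $y>2\sqrt{n}$, then $y^2/(2n)$ is greater than $1$, and the same inequality holds once $|\Phi(y)|$ is added to its right-hand side. By (\ref{eq.w}) and integrations by parts, the integrals of $w$, $y^2w$, and $y^4w$ over $[0,+\infty[$ are $M$, $15M$, and $315M$. Hence, by (b),
$$
n\int_0^{+\infty}|\Phi(y)-w(y)|\,dy\leq11M+\frac{720n^{7/2}}{(n-3)2^n}.
$$
The last term is equal to $180/13$ when $n$ is $16$ and decreases afterwards. Since $180/13$ is less than $M$, the lemma follows from (\ref{eq.w}).
\end{proof}

\section{The monotonicity threshold and the convergence rate}\label{sec.3}

Lemma \ref{lem.1} is first applied to the integrand from Section \ref{sec.1}.

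\begin{proof}[Proof of Theorem \ref{thm.2}]
Take $n=d$ and $\Phi=180K_d$. Property (a) follows from (\ref{eq.mvt}) and from the bounds on $\kappa_1$. Property (b) follows from (\ref{eq.tail}) because $(d+1)(d-3)$ is less than $d(d-1)$. According to (\ref{eq.diff}),
$$
d(d+1)\bigl(I_{d+1}(t)-I_d(t)\bigr)=\frac{3}{20}\sqrt{\frac{6}{\pi}}\,\frac{1}{M}\int_0^{+\infty}\Phi(y)\cos(2ty)\,dy
$$
and Lemma \ref{lem.1} provides (\ref{eq.rate}).

Now write (\ref{eq.rate}) in dimension $m$ and note that its right-hand side is less than $5/(2m)$. Divide it by $m(m+1)$ and sum over all $m\geq d$. The differences telescope, and the numbers $1/\bigl(m(m+1)\bigr)$ sum to $1/d$. Hence by (\ref{eq.polya}), the left-hand side of (\ref{eq.gauss}) is less than
$$
\frac{5}{2}\sum_{m\geq d}\frac{1}{(m-1)m(m+1)}=\frac{5}{4d(d-1)},
$$
which is at most $4/(3d^2)$ when $d$ is at least $16$.
\end{proof}

\section{The local behavior of the volume at diagonal sections}\label{sec.4}

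In this section, $V$ is expressed in terms of the squares $b_i=a_i^2$, as is customary in Schur convexity arguments (see the survey \cite{NT}). Up to normalization, the two integrals below are those in the criterion of \cite{Local}, recalled as \cite[Theorem 6.1]{Deep}. That criterion is derived again here, so the proof does not depend on it.

If $z=u^2$ is positive, then by differentiation,
\begin{equation}\label{eq.sigma}
2z\sigma'(z)=\cos u-\sigma(z)\quad\mbox{and}\quad4z\sigma''(z)=-\sigma(z)-6\sigma'(z).
\end{equation}
In particular, $\sigma$, $\sigma'$, and $\sigma''$ are bounded on $[0,+\infty[$. Now denote
$$
\left\{
\begin{array}{l}
\Phi_2(y)=90n^2z^2\bigl(\sigma'^2-\sigma\sigma''\bigr)\sigma^{n-2},\\[\smallskipamount]
\Phi_3(y)=-90n^2z\bigl(\sigma/6+\sigma'\bigr)\sigma^{n-1},
\end{array}
\right.
$$
where $z=y^2/n$ and where $\sigma$ and its derivatives are evaluated at $z$.

\begin{lem}\label{lem.2}
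If $n\geq16$ and $n|E(t)|\geq12$, then the integrals
$$
R_j=\int_0^{+\infty}\Phi_j(y)\cos(2ty)\,dy,\qquad j\in\{2,3\},
$$
are both non-zero and have the sign of $E(t)$.
\end{lem}
\begin{proof}
It suffices to check that Lemma \ref{lem.1} applies to $\Phi_2$ and $\Phi_3$. When $z$ is at most $4$, $\Phi_j(y)$ is equal to $y^4\kappa_j(z)e^{-y^2\lambda(z)}$, and (a) follows from Proposition \ref{prop.1}. When $z=u^2$ with $u\geq2$, one has $|\sigma|\leq1/u\leq1/2$ and (\ref{eq.sigma}) yields
$$
z^2\bigl|\sigma'^2-\sigma\sigma''\bigr|=\frac{|1+\sigma\cos u-2\sigma^2|}{4}\leq1
\quad\mbox{and}\quad
z\Bigl|\frac{\sigma}{6}+\sigma'\Bigr|\leq\frac{u}{6}+\frac{3}{4}\leq u.
$$
Hence $|\Phi_j(y)|\leq90n^2u^{2-n}$, and integrating with respect to $y=\sqrt{n}u$ gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3}]
By symmetry, one can assume that the first $n$ coordinates of $a$ are $1/\sqrt{n}$ and that the others vanish. Let $b^\circ$ be the corresponding value of $b$. Squaring the coordinates is a homeomorphism from the non-negative part of the unit sphere to the simplex
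$$
\Sigma=\bigl\{b\in[0,+\infty[^d\,:b_1+\dots+b_d=1\bigr\},
$$
and that part is a neighborhood of $a$ in the sphere when $n=d$. By (\ref{eq.V}), it therefore suffices to prove the three assertions at $b^\circ$ for the restriction to $\Sigma$ of
$$
W(b)=\frac{2}{\pi}\int_0^{+\infty}\prod_{i=1}^d\sigma\bigl(b_iy^2\bigr)\cos(2ty)\,dy.
$$

A partial derivative of order at most $2$ of the integrand leaves at least $n-2$ of the first $n$ factors untouched. It is thus $O(y^{6-n})$ as $y$ goes to infinity, uniformly for $b$ near $b^\circ$ in $[0,+\infty[^d$. Hence $W$ is twice continuously differentiable there, and its partial derivatives $W_i$ and $W_{i,j}$ at $b^\circ$ can be computed under the integral sign. Since $\sigma'(0)=-1/6$, this gives
$$
W_{1,1}-W_{1,2}=-\frac{R_2}{45\pi}\quad\mbox{and, if $n<d$,}\quad W_{n+1}-W_1=\frac{R_3}{45\pi n}.
$$

Let $v$ be a vector supported on the first $n$ coordinates and whose coordinates sum to $0$. As $W$ is symmetric, when $v$ goes to $0$,
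$$
W(b^\circ+v)=W(b^\circ)+\frac{W_{1,1}-W_{1,2}}{2}\|v\|^2+o\bigl(\|v\|^2\bigr).
$$
By Lemma \ref{lem.2}, $W(b^\circ+v)-W(b^\circ)$ has the sign of $-E(t)$ for every small enough non-zero $v$, which proves (i) and (ii). If $n<d$, one can also move within $\Sigma$ by transferring a small positive amount from $b_1$ to $b_{n+1}$. By Lemma \ref{lem.2} again, the resulting variation of $W$ has the sign of $E(t)$. Both signs occur arbitrarily close to $b^\circ$, which proves (iii).
\end{proof}

The ranges for $t$ in Theorems 1.6 and 1.7 of \cite{Deep} are recovered as follows.

\begin{cor}\label{cor.K}
If $n$ is large enough, then the conclusions of Theorem \ref{thm.3} hold for every $t$ in $\bigl[0,\sqrt{(\log n)/6}\bigr]$ at distance at least $7/n$ from both $\gamma^-$ and $\gamma^+$.
\end{cor}
\begin{proof}
The two numbers
$$
|E'(\gamma^\pm)|=16\sqrt{6}\,\gamma^\pm e^{-6(\gamma^\pm)^2}
$$
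are greater than $1.73$, and thus than $12/7$. Hence $|E(t)|\geq12|t-\gamma^\pm|/7$ in a fixed neighborhood of $\gamma^\pm$. On the rest of $[0,1]$, $|E|$ is bounded below by a positive constant. Finally, if $1\leq t\leq\sqrt{(\log n)/6}$, then $E(t)\geq25e^{-6t^2}\geq25/n$. In each case, $n|E(t)|$ is at least $12$ when $n$ is large enough.
\end{proof}

\end{document}
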